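\documentclass[12pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{claim}{Claim}
\newtheorem{condition}{Condition}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathcal{R}}

\begin{document}

\title{\Large Surprises, Dominance, and Induction in Learning Models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Clark, Fudenberg, and He (2022) show that equilibria excluded by forward induction or iterated weak dominance can be patiently stable under steady-state learning. We give a short, self-contained proof of the two propositions behind this conclusion. It rests on one likelihood ratio and one use of the Bellman equation, and does not need the theorem that patiently stable profiles are Nash equilibria. As printed, both propositions allow arbitrarily correlated priors, and we show by example that in this generality they are false. We prove them under restrictions on correlation that independent priors always meet. This recovers the patient stability of every profile that the original statements cover.
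\end{abstract}

\noindent\textbf{Keywords:} steady-state learning, patient stability, dominated strategies, forward induction

\section{Introduction}

Models of learning in games offer a test for equilibrium refinements. A refinement passes if the equilibria it discards cannot persist among agents who must find out from experience how their opponents play. Clark, Fudenberg, and He (2022), henceforth CFH, show that forward induction and the iterated dominance requirement of Kohlberg and Mertens (1986) fail this test. Their result has two halves. Their Proposition 2 covers a family of two-player games in which a dominated action can be the cheapest experiment. Their Proposition 3 covers a three-player game in which nobody uses the dominated action, but the last mover sees too little to discover this. We prove both halves by one elementary method.\footnote{Numbering and hypotheses refer to the January 2022 arXiv version of CFH. We do not revisit their separate results on invariance and normal forms.}

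The existing proofs draw on general theorems. For the first half, CFH appeal to the result of Fudenberg and Levine (1993) and Fudenberg and He (2018) that patient learning leads to Nash equilibrium. One could now use the uniform regret theorem of Fudenberg and He (2026a) instead, whose proof divides play into epochs and compares each with a Dirichlet benchmark. For the second half, CFH combine the concentration theorem of Diaconis and Freedman (1990) with Hoeffding's inequality and an enumeration of histories. None of this is needed, because the profiles in question are \emph{pure}. Near a pure profile it is enough to count the observations that depart from it. The only substantial theorem we use is Brouwer's.

The statements need a correction. Fudenberg and He (2026a) give a three-player example in which correlated priors sustain a non-Nash steady state. We show that correlation also produces counterexamples to both of CFH's propositions as printed. We therefore add one condition on priors to each. The first is vacuous when the equilibrium action ends the game, as it does in CFH's application. The second is already used implicitly in their proof. Neither removes any game or any equilibrium from the scope of the results.

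Most of our ingredients have precedents. Supportive priors, the use of Brouwer's theorem on a restricted set of profiles, and the bound on what the third player sees come from CFH. Our likelihood bound is an easy case of the comparison behind Schwartz (1965) and Diaconis and Freedman (1990), and we use it much as Fudenberg and Levine (1989) use theirs in the study of reputation. Comparison with a policy that samples and then commits appears in Aghion, Bolton, Harris, and Jullien (1991). Fudenberg and Levine (1993) and Fudenberg and He (2026a) combine it, as we do, with a lower bound on posterior mass near the truth. That rarely reached players do not experiment is the insight of Fudenberg and Levine (2006), used by CFH and by Fudenberg and He (2026b, Section 3.1).

\section{Informal Overview of the Argument}

Agents discount by $\delta$ and survive each period with probability $\gamma$; Section \ref{sec:model} gives the details. Fix the pure profile whose stability is at issue, and call it the \emph{target}. An opponent's move is a \emph{surprise} if it is not the one the target prescribes.

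The argument rests on two facts. First, an agent who has often watched an information set, and has seen few surprises, does not expect a surprise there. Second, an agent who does not expect an action to produce a surprise has little to learn from it, so she will not use it if she can do appreciably better than its payoff against the target. Together these facts imply that when opponents play close to the target, so do most agents. Aggregate responses thus map a small convex set containing the target into itself, and that set contains a steady state.

\section{Examples}

\subsection{A Dominated Action as an Experiment}\label{sec:ex1}

In CFH's first example, P1 either ends the game with \textbf{Out} or enters with \textbf{In1} or \textbf{In2}. P2 responds to entry without knowing which action was used.
\begin{center}
\begin{tabular}{|c|c|c|}
\hline
 & \textbf{L} & \textbf{R}\\ \hline
\textbf{Out} & $0,0$ & $0,0$\\ \hline
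\textbf{In1} & $-1,-1$ & $-1,1$\\ \hline
\textbf{In2} & $2,1$ & $-5,-1$\\ \hline
\end{tabular}
\end{center}
Since \textbf{Out} strictly dominates \textbf{In1}, forward induction selects $(\textbf{In2},\textbf{L})$. But for a pessimistic P1, \textbf{In1} is the cheaper way to watch P2 move.

\begin{claim}[CFH]\label{cl:one}
In this game, $(\textbf{Out},\textbf{R})$ is patiently stable.
\end{claim}

\subsection{A Dominated Action That Is Never Seen}\label{sec:ex2}

We need only the following features of CFH's second example. P1 either ends the game with \textbf{Out}, which pays her $0$, or plays \textbf{In}. After \textbf{In}, P2 chooses \textbf{Out}, \textbf{In1}, or \textbf{In2}, and P3 chooses \textbf{L} or \textbf{R} without seeing P2's choice.
\begin{itemize}
\item P1's payoff from \textbf{In} is negative against $(\textbf{Out},\textbf{R})$ and positive against some other play.
\item P2 gets $0$ from \textbf{Out}. From \textbf{In1} he gets $1$ against \textbf{L} and $-1$ against \textbf{R}, and from \textbf{In2} he gets strictly less in each case.
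\item P3 is indifferent after P2's \textbf{Out}, strictly prefers \textbf{L} after \textbf{In1}, and strictly prefers \textbf{R} after \textbf{In2}.
\end{itemize}
Everyone observes the terminal node, except that P2 does not see P3's move after choosing \textbf{Out}. Iterated weak dominance removes \textbf{In2} and then \textbf{R}.

\begin{claim}[CFH]\label{cl:two}
In this game, $(\textbf{Out},\textbf{Out},\textbf{R})$ is patiently stable.
\end{claim}

\subsection{Correlated Priors}\label{sec:ex3}

Now let P1 choose \textbf{Invest} or \textbf{Wait}, and let P2 observe her choice. After \textbf{Invest}, P2 plays \textbf{Good} or \textbf{Bad}, which pay P1 $1$ and $-3$. After \textbf{Wait}, he plays \textbf{Blank}, \textbf{Hint}, or \textbf{Prize}, which pay her $0$, $0$, and $4$. P2 gets $1$ from \textbf{Good} and \textbf{Blank}, and $0$ otherwise. For all non-doctrinaire priors, the equilibrium $(\textbf{Invest};\textbf{Good},\textbf{Blank})$ meets the hypotheses of CFH's Proposition 2, which we recall in Section \ref{sec:two}.

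\begin{claim}\label{cl:three}
There is a non-doctrinaire P1 prior under which, whenever $\delta\gamma$ is close enough to $1$, all P1 agents play \textbf{Wait} in every steady state.
\end{claim}

A similar difficulty affects the game of Section \ref{sec:ex2}.

\begin{claim}\label{cl:four}
There are priors that meet the hypotheses of CFH's Proposition 3 under which $(\textbf{Out},\textbf{Out},\textbf{R})$ is not patiently stable.
\end{claim}

Appendices \ref{app:three} and \ref{app:four} prove these claims. They serve only to show that the conditions in Section \ref{sec:results} cannot be dropped, and the stability proofs do not use them.

\section{The Learning Model}\label{sec:model}

Each player role in a finite game is filled by a unit mass of agents, who are randomly matched every period. Agents survive with probability $\gamma<1$, and newborns replace those who leave. They discount by $\delta<1$, so their effective discount factor is $\beta=\delta\gamma$.

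An agent believes that her opponents' aggregate play is a fixed, unknown $\theta\in\Theta=\times_h\Delta(A_h)$, where $h$ ranges over their information sets. Her prior is \emph{non-doctrinaire}: it has a density that is strictly positive on the interior of $\Theta$. Her \emph{record} is the list of opponent moves she has seen. In our games, the likelihood of a record is the product of the probabilities that $\theta$ gives to its moves. Agents in a role share a prior and an optimal policy, which maps personal histories to pure strategies.

No player in our games moves twice along a path, so aggregate play is described by the behavior strategy profile $\pi$ that lists the share of agents choosing each action at each information set. Let $\Pr_\pi$ describe an agent who follows her policy against $\pi$ and never exits. The \emph{aggregate response} to $\pi$ gives action $a$ of player $i$ the share
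\begin{equation}\label{eq:R}
\R_i(\pi)(a)=(1-\gamma)\sum_{t\ge0}\gamma^t\,{\Pr}_\pi(\text{her strategy at age $t$ prescribes }a).
\end{equation}
This is at most $1-\gamma$ times the expected number of ages at which she chooses $a$.

A population facing $\pi$ is stationary exactly when each history of length $t$ has mass $(1-\gamma)\gamma^t$ times its probability under $\Pr_\pi$. So the \emph{steady-state profiles} are the fixed points of $\R$. The map $\R$ is continuous, because (\ref{eq:R}) is a uniformly convergent series of polynomials in $\pi$.

\begin{definition}
Given the priors, a profile is \textbf{$\delta$-stable} if it is a limit of steady-state profiles as $\gamma\to1$ with $\delta$ fixed. It is \textbf{patiently stable} if it is a limit of $\delta$-stable profiles as $\delta\to1$.
\end{definition}

When no priors are named, as in Claims \ref{cl:one} and \ref{cl:two}, we mean stability under some non-doctrinaire priors.

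\section{Patient Stability and Dominance}\label{sec:results}

\subsection{A Family of Two-Player Games}\label{sec:two}

P1 chooses an action in $A_1$, P2 responds, and both observe the terminal node. Let $\rho(h)$ be the set of P1 actions that lead to P2's information set $h$. We treat an action that ends the game as leading to its own information set, where P2 has a single response. CFH consider pure equilibria $\pi^*$, in which P1 plays $a_1^*$ and P2 plays $a_2^*(h)$ at each $h$, with the following properties.
\begin{enumerate}
\item[(i)] $a_1^*$ is P1's unique best reply to $\pi_2^*$.
\item[(ii)] For each $h$ there is an $a_1^*(h)\in\rho(h)$ such that $a_2^*(h)$ is a best reply to $a_1^*(h)$, and $a_1^*(h)$ is best within $\rho(h)$ against $a_2^*(h)$.
\item[(iii)] At the information set $h^*$ reached by $a_1^*$, P2's unique best reply to $a_1^*$ is $a_2^*(h^*)$.
\end{enumerate}

\begin{definition}[CFH]
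Priors $g_1,g_2$ are \textbf{supportive} of $\pi^*$ if two things hold for each $h\neq h^*$. A P1 agent who has seen no response but $a_2^*(h)$ at $h$ finds that $a_1^*(h)$ maximizes her expected current payoff within $\rho(h)$. A P2 agent who has seen no action in $\rho(h)$ but $a_1^*(h)$ finds that $a_2^*(h)$ maximizes his expected current payoff at $h$.
\end{definition}

As in CFH's proof, agents resolve ties in these comparisons in favor of the starred actions. Our one addition says that off-path play cannot make any on-path behavior arbitrarily implausible.

\begin{condition}\label{c:one}
For each nonempty open $U\subseteq\Delta(A_{h^*})$ there is a $\kappa>0$ such that, conditional on P2's play at his other information sets, $g_1$ almost surely gives $U$ probability at least $\kappa$.
\end{condition}

Every prior satisfies Condition \ref{c:one} if $a_1^*$ ends the game. A non-doctrinaire prior also satisfies it if play at $h^*$ is independent of play elsewhere, or if its density lies between two positive multiples of the density of such a prior. This includes all priors allowed by Assumption 1 of Fudenberg and He (2026a).

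\begin{proposition}\label{p:one}
Let $\pi^*$ satisfy (i)--(iii), and let the priors be non-doctrinaire, supportive, and satisfy Condition \ref{c:one}. Then $\pi^*$ is $\delta$-stable for all $\delta$ close enough to $1$, and hence patiently stable.
\end{proposition}

The proof is in Appendix \ref{app:one}. CFH's Proposition 2 asserts patient stability without Condition \ref{c:one}, which Claim \ref{cl:three} refutes. But \emph{every $\pi^*$ that has supportive non-doctrinaire priors is patiently stable}. To see this, replace $g_1$ by the product of its marginals on play at $h^*$ and play elsewhere, which satisfies Condition \ref{c:one}. After any record, the new posterior about off-path play equals the old posterior after the same record with the moves at $h^*$ deleted. So the new prior is still supportive.

For Claim \ref{cl:one}, give P1 a uniform prior and P2 a Dirichlet prior with weights $(1,2,1)$ on $(\textbf{Out},\textbf{In1},\textbf{In2})$. Until P1 sees \textbf{L}, she expects at most $-3/2$ from \textbf{In2}. Until P2 sees \textbf{In2}, he prefers \textbf{R}. Thus these priors are supportive.

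\subsection{The Three-Player Game}\label{sec:threeplayer}

CFH's Proposition 3 assumes non-doctrinaire priors such that P2's prior expected probability of \textbf{L} is below $1/2$, and P3 plays \textbf{L} only after having seen \textbf{In1}. Their proof applies the bound on P2's expectation after he has watched P1, so what it uses is the following.

\begin{condition}\label{c:two}
There is an $\epsilon>0$ such that P2's expected probability of \textbf{L} is at most $(1-\epsilon)/2$ after every record that contains only moves of P1.
\end{condition}

This is the same as CFH's hypothesis when P2's prior is independent across his two opponents. Claim \ref{cl:four} shows that their hypothesis is not enough otherwise.

\begin{proposition}\label{p:two}
In the game of Section \ref{sec:ex2}, suppose that the priors are non-doctrinaire, Condition \ref{c:two} holds, and P3 plays \textbf{L} only after having seen \textbf{In1}. Then for each $\delta\in[0,1)$ there are steady-state profiles within $O(1-\gamma)$ of $(\textbf{Out},\textbf{Out},\textbf{R})$ as $\gamma\to1$. In particular, this profile is patiently stable.
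\end{proposition}

The proof, in Appendix \ref{app:two}, shows that P1 and P2 each enter with probability $O(1-\gamma)$. P3 sees \textbf{In1} only when both do, and this is unlikely to happen in her lifetime.

For Claim \ref{cl:two}, take priors that are independent across opponents, with P2 expecting \textbf{L} with probability $1/3$. Let $k_1>0$ be P3's gain from \textbf{L} after \textbf{In1}, and $k_2>0$ her gain from \textbf{R} after \textbf{In2}. Give her Dirichlet weights $(1,1,3k_1/(2k_2))$ on $(\textbf{Out},\textbf{In1},\textbf{In2})$. Her choice does not affect what she learns, so she is myopic. After $n_1$ observations of \textbf{In1} and $n_2$ of \textbf{In2}, her gain from \textbf{L} has the sign of
\begin{equation}\label{eq:P3}
(n_1-1/2)k_1-n_2k_2,
\end{equation}
which is negative when $n_1=0$.

\section{Conclusion}

To show that these pure profiles survive patient learning, it is enough to study agents who are rarely surprised. The argument is short because it is local. It says nothing about steady states far from the target or about mixed targets, where the general theory is still needed. Conditions \ref{c:one} and \ref{c:two} cannot simply be deleted, but we do not claim that they characterize the priors under which the conclusions hold.

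\section*{References}
\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}\setlength{\itemsep}{0pt}}
\item Aghion, P., P. Bolton, C. Harris, and B. Jullien (1991). ``Optimal Learning by Experimentation.'' \emph{Review of Economic Studies}, 58, 621--654.
\item Clark, D., D. Fudenberg, and K. He (2022). ``Observability, Dominance, and Induction in Learning Models.'' \emph{Journal of Economic Theory}, 206, 105569. arXiv:2201.00776.
\item Diaconis, P. and D. Freedman (1990). ``On the Uniform Consistency of Bayes Estimates for Multinomial Probabilities.'' \emph{Annals of Statistics}, 18, 1317--1327.
\item Fudenberg, D. and K. He (2018). ``Learning and Type Compatibility in Signaling Games.'' \emph{Econometrica}, 86, 1215--1255.
\item Fudenberg, D. and K. He (2026a). ``Patient Learning in Endogenous Environments.'' arXiv:2611.37896.
\item Fudenberg, D. and K. He (2026b). ``Off-Path Experimentation and Equilibrium Selection.'' arXiv:2612.39646.
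\item Fudenberg, D. and D. K. Levine (1989). ``Reputation and Equilibrium Selection in Games with a Patient Player.'' \emph{Econometrica}, 57, 759--778.
\item Fudenberg, D. and D. K. Levine (1993). ``Steady State Learning and Nash Equilibrium.'' \emph{Econometrica}, 61, 547--573.
\item Fudenberg, D. and D. K. Levine (2006). ``Superstition and Rational Learning.'' \emph{American Economic Review}, 96, 630--651.
\item Gittins, J. C. (1979). ``Bandit Processes and Dynamic Allocation Indices.'' \emph{Journal of the Royal Statistical Society, Series B}, 41, 148--177.
\item Kohlberg, E. and J.-F. Mertens (1986). ``On the Strategic Stability of Equilibria.'' \emph{Econometrica}, 54, 1003--1037.
\item Schwartz, L. (1965). ``On Bayes Procedures.'' \emph{Zeitschrift f\"ur Wahrscheinlichkeitstheorie und verwandte Gebiete}, 4, 10--26.
\end{list}

\appendix
\begin{center}{\LARGE Appendix}\end{center}
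\section{Omitted Proofs}

\subsection{Two Lemmas}

Fix a pure target, and let $d_h(\theta)$ be the probability of a surprise at $h$ under $\theta$. Suppose each move in a sequence is a surprise with probability at most $x$, given the earlier moves. A union bound over subsets of the moves gives
\begin{equation}\label{eq:tail}
\Pr(\text{more than $\lambda n$ of the first $n$ moves are surprises})\le(2x^\lambda)^n.
\end{equation}
For fixed $\lambda>0$, the sum of these bounds over $n\ge1$ tends to $0$ with $x$. In particular, it is at most $1$ for small $x$.

\begin{lemma}\label{l:one}
For $\eta\in(0,1)$ and $r\in(0,1]$, there are $\lambda>0$ and a nonempty open $B\subseteq\Theta$ with the following property. Suppose a record has $n$ moves, of which at least $rn$ are at $h$ and at most $\lambda n$ are surprises. Then for any prior $g$ with $g(B)>0$, the posterior $\mu$ satisfies
\[
\mu(d_h\ge\eta)\le\frac{e^{-\lambda n}}{g(B)}\,\mu(d_h<\eta).
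\]
Hence there is an integer $N=N(g,\eta,r)\ge1$ such that $\E_\mu[d_h]<2\eta$ after every such record with $n\ge N$.
\end{lemma}

\begin{proof}
Choose $\xi\in(0,\eta)$ with $(1-\eta)^r<1-\xi$. Let $B$ be the set of $\theta$ that give each target action probability above $1-\xi$ and every action probability above $b$, where $b\in(0,1)$ is small enough that $B$ is nonempty. The likelihood of the record is at most $(1-\eta)^{(r-\lambda)n}$ on $\{d_h\ge\eta\}$, and at least $((1-\xi)b^\lambda)^n$ on $B\subseteq\{d_h<\eta\}$. For small $\lambda>0$ we have $(1-\eta)^{r-\lambda}\le e^{-\lambda}(1-\xi)b^\lambda$. Now apply Bayes' rule.
\end{proof}

Let $V(\mu)$ be an agent's optimal discounted average payoff at belief $\mu$, and let $v(a)$ be the payoff of her strategy $a$ against the target.

\begin{lemma}\label{l:two}
Suppose payoffs lie in $[0,1]$. If it is optimal to play $a$ at belief $\mu$, and $s$ is the probability under $\mu$ that doing so produces a surprise, then
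\[
V(\mu)\le v(a)+\frac{s}{1-\delta}.
\]
\end{lemma}

\begin{proof}
Let $\mu'$ be the posterior after no surprise. Since $\mu\ge(1-s)\mu'$ as measures, the policy that is optimal for $\mu'$ earns at least $(1-s)V(\mu')$ under $\mu$. So $(1-s)V(\mu')\le V(\mu)$, and the Bellman equation gives
\[
V(\mu)\le(1-s)\big[(1-\beta)v(a)+\beta V(\mu')\big]+s\le(1-\beta)v(a)+\beta V(\mu)+s.
\]
Rearrange and use $\beta\le\delta$.
\end{proof}

\subsection{Proof of Proposition \ref{p:one}}\label{app:one}

The target is $\pi^*$. Scale P1's payoffs into $[0,1]$, and use (i) to choose $\zeta\in(0,1)$ with $v(a)\le v(a_1^*)-\zeta$ for all $a\ne a_1^*$. Let $F$ be the set of profiles in which, for every $h\ne h^*$, P1 uses no action in $\rho(h)$ but $a_1^*(h)$, and P2 plays $a_2^*(h)$.

Actions in the same $\rho(h)$ give P1 the same information, so she ranks them by current payoff. P2 sees P1's action whatever he does, so he is myopic. Supportiveness therefore gives $\R(F)\subseteq F$. For $\pi\in F$, write $x_1=1-\pi_1(a_1^*)$ and $x_2=1-\pi_2(a_2^*(h^*)\mid h^*)$, and let $x_1',x_2'$ be the same quantities for $\R(\pi)$.

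\medskip\noindent\emph{Step 1: P2 rarely deviates.}
By (iii), there is an $\eta\in(0,1)$ such that P2 plays $a_2^*(h^*)$ whenever he gives a surprise probability below $2\eta$. By Lemma \ref{l:one} with $r=1$, he can do otherwise at age $t$ only if $t<N$ or he has seen more than $\lambda t$ surprises. By (\ref{eq:tail}), the expected number of such ages is at most $C=N+1$ when $x_1$ is at most some $\bar x>0$. Thus $x_2'\le C(1-\gamma)$ on the nonempty compact convex set
\[
K_\gamma=\{\pi\in F:\ x_1\le\bar x,\ x_2\le C(1-\gamma)\}.
\]

\noindent\emph{Step 2: P1 deviates only if she thinks a surprise is possible enough.}
Conditional on P2's play away from $h^*$, only the moves at $h^*$ affect P1's posterior. Apply Lemma \ref{l:one} to this conditional prior on $\Delta(A_{h^*})$, with $r=1$ and $\eta=\zeta/2$, to obtain $\lambda_0$ and $B$. By Condition \ref{c:one}, $B$ has conditional prior probability at least some $\kappa\in(0,1]$. Suppose that at most a fraction $\lambda_0$ of the moves she has seen at $h^*$ are surprises. Then the conditional posterior odds of $\{d_{h^*}<\zeta/2\}$ are at least $\kappa$. Averaging gives $\mu(d_{h^*}<\zeta/2)\ge\kappa/2$.

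Let $a\in\rho(h)$, $a\ne a_1^*$, be optimal at such a belief, and let $s=\E_\mu[d_h]$. P1 could instead play $a_1^*$ for $m$ periods, keep it forever if its average payoff $\hat u$ is at least $v(a)$, and otherwise switch to $a$ forever. Writing $u=u_1(a_1^*,\theta)$, the action she settles on has expected payoff under $\theta$ at least
\[
\max\{u,v(a)\}-|\hat u-u|-d_h(\theta).
\]
We have $u\ge v(a)+\zeta/2$ when $d_{h^*}<\zeta/2$, and $\E|\hat u-u|\le m^{-1/2}$ because $\hat u$ has variance at most $1/m$ given $\theta$. So
\[
V(\mu)\ge v(a)+\kappa\zeta/4-s-m^{-1/2}-(1-\beta^m).
\]
Choose $m$ and $\delta_0\in(0,1)$ with $m^{-1/2}+1-\delta_0^m\le\kappa\zeta/8$. If $\beta>\delta_0$, Lemma \ref{l:two} gives
\[
s\ge c:=\kappa\zeta(1-\delta)/16.
\]

\noindent\emph{Step 3: P1 rarely deviates.}
Fix $\delta>\delta_0$ and $r\in(0,1]$, and consider $\gamma>\delta_0/\delta$ and $\pi\in K_\gamma$. Take new constants $\lambda,N$ from Lemma \ref{l:one} for $g_1$, $r$, and $\eta=c/2$. Let $Q$ be the event that, for every $n$, at most $\min\{\lambda,\lambda_0\}n$ of the first $n$ moves P1 sees at $h^*$ are surprises. She sees no surprises elsewhere. By (\ref{eq:tail}), $\Pr_\pi(Q)\to1$ uniformly on $K_\gamma$ as $\gamma\to1$.

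On $Q$, Step 2 and Lemma \ref{l:one} show that she does not use $a\ne a_1^*$ at an age $t\ge N$ if she has already used it at least $rt$ times. So the number $M_t$ of times she uses $a$ at ages $0,\dots,t$ is at most $N+rt$. The weight of $a$ in (\ref{eq:R}) along such a history is therefore
\[
(1-\gamma)^2\sum_{t\ge0}\gamma^tM_t\le(1-\gamma)N+r.
\]
Hence $x_1'\le|A_1|\big((1-\gamma)N+r\big)+1-\Pr_\pi(Q)$. As $r$ is arbitrary, $x_1'\to0$ uniformly on $K_\gamma$ as $\gamma\to1$.

\medskip
By Steps 1 and 3, $\R$ maps $K_\gamma$ into itself for $\gamma$ near $1$, so it has a fixed point there by Brouwer's theorem. At these fixed points $x_1=x_1'\to0$ and $x_2\to0$. Thus $\pi^*$ is $\delta$-stable for every $\delta>\delta_0$. \qed

\subsection{Proof of Proposition \ref{p:two}}\label{app:two}

Fix $\delta$, and let the target be $(\textbf{Out},\textbf{Out},\textbf{R})$. Let $x_i$ and $x_i'$ be the probabilities that player $i$ departs from it under $\pi$ and $\R(\pi)$. We find $C_1$, $C_2$, and $\bar x>0$, independent of $\gamma$, such that whenever all $x_i\le\bar x$,
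\begin{equation}\label{eq:box}
x_1'\le C_1(1-\gamma),\qquad x_2'\le C_2(1-\gamma+x_1),\qquad x_3'\le\frac{x_1x_2}{1-\gamma}.
\end{equation}

\noindent\emph{P1.} She can guarantee the payoff of \textbf{Out}, which exceeds $v(\textbf{In})$. So by Lemma \ref{l:two}, she enters only if she gives a surprise probability at least some $c>0$ that does not depend on $\gamma$. After $j$ entries her record has $2j$ moves, half by each opponent. By Lemma \ref{l:one} with $r=1/2$ and $\eta=c/4$, she enters again only if $2j<N$ or more than $2j\lambda$ of these moves are surprises. By (\ref{eq:tail}), for small $\bar x$ her expected number of entries is at most $C_1=N+1$.

\medskip\noindent\emph{P2.} He cannot affect whether P1 enters, so we may set his payoff to $0$ when she does not. His strategy matters only when she enters, so he chooses as though she had. Let $\nu_t$ be his posterior mean of $\pi_1(\textbf{In})$ given only his first $t$ observations of P1 and one more \textbf{In}. Call age $t$ \emph{favorable} if $\nu_t\ge(1-\delta)\epsilon$.

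Suppose he has never seen P3 move. By Condition \ref{c:two}, entering pays at most $-\epsilon$ now in expectation, and each later period pays at most $\nu_t$ in expectation. Staying out forever pays $0$. So he enters only if $-(1-\beta)\epsilon+\beta\nu_t\ge0$, which requires a favorable age.

Take $\lambda,N$ from Lemma \ref{l:one} with $r=1$ and $\eta=(1-\delta)\epsilon/2$, and increase $N$ to at least $2/\lambda$. An age $t\ge N$ can be favorable only if more than $\lambda t/2$ of his first $t$ observations of P1 are \textbf{In}. By (\ref{eq:tail}), for small $\bar x$ the expected number of favorable ages is at most $C_2=N+1$.

He first sees P3 move at a favorable age in which P1 enters. P1's current move is independent of the earlier ones, so the probability that this ever happens is at most $C_2x_1$. Thus his strategy at age $t$ prescribes entry with probability at most $\Pr_\pi(t\text{ is favorable})+C_2x_1$, and (\ref{eq:R}) gives the second bound.

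\medskip\noindent\emph{P3.} By age $t$ she has seen \textbf{In1} with probability at most $tx_1x_2$, and the mean age is $\gamma/(1-\gamma)$. This gives the third bound.

\medskip
By (\ref{eq:box}), for $\gamma$ near $1$ the map $\R$ sends the compact convex set of profiles with
\[
(x_1,x_2,x_3)\le(1-\gamma)\big(C_1,\ C_2(1+C_1),\ C_1C_2(1+C_1)\big)
\]
into itself. Brouwer's theorem gives a steady-state profile in this set. \qed

\subsection{Proof of Claim \ref{cl:three}}\label{app:three}

Write the probabilities of \textbf{Prize}, \textbf{Hint}, and \textbf{Bad} as $z$, $(1-z)q$, and $y$. Under P1's prior, $z$ and $q$ are independent and uniform. Given them, a hidden event $H$ has probability $e^{-1/q}$. On $H$, $y$ is uniform on $[0,1]$, and otherwise it is uniform on $[1/2,1]$. This prior is non-doctrinaire.

P2 agents always choose \textbf{Good} and \textbf{Blank}. So it suffices to show that if $T=1/(1-\beta)$ is large, then for every $n\ge0$, no policy $\varphi$ that begins with \textbf{Invest} is optimal after a record of $n$ \textbf{Blank}s. Let $m=n+1$. After this record, $z$ and $q$ are each $\mathrm{Beta}(1,m)$, and $z$ is independent of $(q,y,H)$. Payoffs below are discounted sums.

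\medskip\noindent\emph{Case 1: $T\ge16^m$.}
We use an interchange argument of the kind familiar from index theory (Gittins, 1979). Subtract $1$ from all payoffs, so that \textbf{Invest} never pays more than $0$. Number the uses of \textbf{Wait} by $k=0,1,\dots$, and let $Z_k$ indicate a \textbf{Prize} at use $k$. Generate the choices between \textbf{Hint} and \textbf{Blank}, and between \textbf{Good} and \textbf{Bad}, from separate sequences of draws $W$, which are independent of $(Z_k)$. Let
\[
G=\sup_\tau\E\sum_{k<\tau}\beta^k(4Z_k-1),
\]
where $\tau\in\{0,1,\dots,\infty\}$ ranges over stopping times, so that $\{k<\tau\}$ depends only on $Z_0,\dots,Z_{k-1}$.

The first $m$ draws are all \textbf{Prize}s with probability $1/\binom{2m}{m}\ge4^{-m}$, and then the mean of $z$ exceeds $1/2$. Taking $m$ draws and continuing forever in just that event shows that $G\ge-m+\beta^mT4^{-m}\ge2^m-m>0$. So some $\tau$ has value above $\beta G$.

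Let $\varphi'$ wait $\tau$ times and then imitate $\varphi$, supplying the stored responses in place of $\varphi$'s first $\tau$ uses of \textbf{Wait}. Later uses of \textbf{Wait} keep their dates. Uses of \textbf{Invest} are only postponed, which cannot hurt. It remains to compare the first $\tau$ uses of \textbf{Wait}.

Under $\varphi$, use $k$ occurs at date $k+j_k$, where $j_k\in\{1,2,\dots,\infty\}$ is nondecreasing in $k$ and is determined by $W$ and $Z_0,\dots,Z_{k-1}$. For fixed $W$ and $u\in(0,1)$, the conditions $k<\tau$ and $u<\beta^{j_k-1}$ define a stopping time. Integrating over $u$ and $W$ gives
\[
\E\sum_{k<\tau}\beta^{k+j_k}(4Z_k-1)\le\beta G.
\]
Under $\varphi'$ these uses yield more than $\beta G$, so $\varphi$ is not optimal.

\medskip\noindent\emph{Case 2: $T<16^m$.}
Here $n$ is large when $T$ is. As in the example of Fudenberg and He (2026a), the agent prefers to wait for indirect evidence. Since $1/q+jq\ge2\sqrt j$, the probability of $H$ after $j$ \textbf{Blank}s is
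\[
p_j=(j+1)\int_0^1e^{-1/q}(1-q)^j\,dq\le(j+1)e^{-2\sqrt j}.
\]
Let $D(\theta)$ be the expected gain of $\varphi$ over always waiting. Each use of \textbf{Invest} gains $1-4y-4z$ in expectation, so $D\le T$ on $H$ and $D\le-1$ off $H$.

Let $\varphi'$ wait for $L=n^3$ periods. If it sees only \textbf{Blank}s it waits forever, and otherwise it starts $\varphi$, ignoring the new data. Its gain is $\beta^L(1-\omega)D$, where $\omega=((1-z)(1-q))^L$. Because $\omega\le1-\beta^L(1-\omega)\le L/T+\omega$, the advantage of $\varphi$ over $\varphi'$ is at most
\[
\E\big[(L+T\omega)\mathbf 1_H-\omega\mathbf 1_{H^c}\big]=Lp_n-\E[\omega]\big(1-(T+1)p_{n+L}\big).
\]
Here $\E[\omega]=(m/(m+L))^2\ge(L+1)^{-2}$. Both $L(L+1)^2p_n$ and $(16^m+1)p_{n+L}$ tend to $0$ as $n\to\infty$. So the advantage is negative once $T$ is large. \qed

\subsection{Proof of Claim \ref{cl:four}}\label{app:four}

Give P1 a prior under which \textbf{In} has positive expected payoff. Newborns then enter, so $x_1=\pi_1(\textbf{In})\ge1-\gamma$ in every steady state. Give P3 the prior of Section \ref{sec:threeplayer}. P2 never uses \textbf{In2}, since \textbf{In1} pays more and reveals the same. So by (\ref{eq:P3}), P3 plays \textbf{L} exactly when she has seen \textbf{In1}.

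Under P2's prior, let the probability $p$ of \textbf{In} be uniform, and given $p$ let the probability of \textbf{L} be $\mathrm{Beta}(3-3p,1+3p)$. Its prior mean is $3/8<1/2$. After $t$ \textbf{Out}s and one \textbf{In}, its mean is $3(t+1)/(4(t+3))$, which exceeds $1/2$ for $t\ge4$. A P2 agent of age $t\ge4$ who has seen only \textbf{Out} therefore chooses \textbf{In1}, which both pays more and reveals more than \textbf{Out}. With $w=\gamma(1-x_1)$ we have $1-w\le2x_1$, so the probability of seeing \textbf{In1} in a match is
\[
f=x_1\pi_2(\textbf{In1})\ge x_1(1-\gamma)\frac{w^4}{1-w}\ge\frac{(1-\gamma)w^4}{2}.
\]
The share of P3 agents who have seen it is
\[
\pi_3(\textbf{L})=\frac{\gamma f}{1-\gamma+\gamma f}\ge\frac{\gamma w^4}{2+\gamma w^4}.
\]
Patient stability of $(\textbf{Out},\textbf{Out},\textbf{R})$ would give steady states with $\gamma\to1$, $x_1\to0$, and $\pi_3(\textbf{L})\to0$. But along such a sequence the last bound tends to $1/3$. \qed

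\end{document}
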